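\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\set[2]{\{#1 \mid #2\}}
\newcommand\eqdef{\stackrel{\mathrm{def}}{=}}
\newcommand\Iffdef{\stackrel{\mathrm{def}}{\Longleftrightarrow}}
\newcommand\HF{\ensuremath{\mathrm{HF}}}
\newcommand\NN{\mathbb{N}}
\newcommand\near{\sim_\eps}
\DeclareMathOperator{\dom}{dom}
\renewcommand\emptyset\varnothing

\begin{document}

\title[Coinductive Limits and Hereditarily Finite Sets]{Coinductive Limits and the Hereditarily Finite Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hausdorff distance, applied coinductively, gives a pseudometric on the non-well-founded sets. Kozen and Ruozzi showed that a set has positive distance from every other set exactly when it is hereditarily finite. The main difficulty is to produce limit points, which they assemble from a hierarchy of finite approximations. This paper gives a short, self-contained proof with no such hierarchy. The limit of an arbitrary sequence along an ultrafilter is defined by one coinductive equation, and convergence follows because any error bound valid for all sequences can be halved.
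\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Infinite objects are commonly compared by looking at them to greater and greater finite depth. For streams, nothing is lost in this way. For branching objects such as sets, something can be lost: two different sets may look alike at every depth. It is natural to ask which sets cannot be confused with any other.

Kozen and Ruozzi \cite[\S6]{KR09} pose this question in terms of a pseudometric $d$ on Aczel's universe of non-well-founded sets. They call $s$ \emph{singular} if $d(s,t)=0$ implies $s=t$, where $t$ ranges over all sets. The main new theorem of their paper is that \emph{the singular sets are exactly the hereditarily finite ones}.

Most of their proof is devoted to finding a limit point of an infinite set. One truncates sets to finite depth, selects a coherent sequence of truncations by K\"onig's lemma, and shows that every coherent sequence comes from a set. Our purpose is to show that all three steps can be omitted. Along an ultrafilter, the elements of a limit ought to be the limits of elements, and in non-well-founded set theory this circular description is a valid definition. A single lemma verifies that it works.

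In Section \ref{sec:nwf}, we recall the setting and check the basic properties of $d$. In Section \ref{sec:limits}, we define limits and prove convergence. In Section \ref{sec:main}, we deduce the theorem and compare the argument with earlier ones. No lemma of \cite{KR09} and no compactness theorem is assumed.

\section{Non-Well-Founded Sets}
\label{sec:nwf}

\subsection{Coinduction on Sets}

We work in ZFC with foundation replaced by the anti-foundation axiom, and write $V$ for the class of all sets. We use the axiom in two standard forms \cite[Chps.~1--2]{Aczel88}.
\begin{enumerate}[(A)]
\item
Let $C$ be a class, and for each $a\in C$ let $H(a)$ be a set of members of $C$. There is a unique map $L:C\to V$ such that $L(a)=\set{L(b)}{b\in H(a)}$ for all $a\in C$.
\item
Sets related by a bisimulation are equal. Here $R$ is a \emph{bisimulation} if, whenever $s\mathrel R t$, each $u\in s$ has some $v\in t$ with $u\mathrel R v$, and each $v\in t$ has some $u\in s$ with $u\mathrel R v$.
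\end{enumerate}

As in \cite{KR09}, a set is \emph{hereditarily finite} if it is finite, its elements are finite, their elements are finite, and so on. Thus the hereditarily finite sets form the largest class \HF\ that consists of finite sets and is closed under taking elements. A member of \HF\ need not be well-founded, and its transitive closure may be infinite.

\subsection{The Distance Function}

The distance $d$ of \cite{KR09}, which goes back to Abramsky \cite{Abramsky05} in the finitary case, is the unique bounded fixpoint of the following operator $\tau$ on real-valued functions of two sets. For nonempty $s$ and $t$,
\[
\tau(g)(s,t)\ \eqdef\ \tfrac12\max\Bigl\{\,\sup_{u\in s}\inf_{v\in t}g(u,v),\ \sup_{v\in t}\inf_{u\in s}g(u,v)\Bigr\}.
\]
The value is $0$ if both sets are empty and $1$ if just one is. Changing $g$ by at most $\delta$ changes $\tau(g)$ by at most $\delta/2$, so Banach's fixpoint theorem applies.\footnote{To avoid proper classes, apply it on each transitive set; by uniqueness, the fixpoints agree on overlaps. In \cite{KR09}, $d$ is first defined on pointed graphs. Sending two graphs to the distance between the sets they represent gives a bounded fixpoint of the operator used there, so the definitions agree.}

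Say that $s$ and $t$ \emph{$\eps$-match} under $g$ if each $u\in s$ has some $v\in t$ with $g(u,v)\le\eps$, and each $v\in t$ has some $u\in s$ with $g(u,v)\le\eps$. When $g$ takes values in $[0,1]$, the definition of $\tau$ reads
\begin{equation}
\tau(g)(s,t)\ =\ \min\bigl(1,\ \tfrac12\inf\set{\eps>0}{\text{$s$ and $t$ $\eps$-match under $g$}}\bigr),
\label{eqn:tau}
\end{equation}
where $\inf\emptyset=\infty$. The following standard fact is an instance of metric coinduction \cite{K07,KR09}.

\begin{lem}
\label{lem:ultra}
The function $d$ takes values in $[0,1]$, is symmetric, vanishes on the diagonal, and satisfies $d(r,t)\le\max(d(r,s),d(s,t))$.
\end{lem}
\begin{proof}
Suppose $g$ has these properties. Then $g(u,v)\le\eps$ is an equivalence relation, hence so is $\eps$-matching under $g$. The latter relation grows with $\eps$, so \eqref{eqn:tau} shows that $\tau(g)$ has the same properties. They hold of the zero function and pass to limits, so they hold of $d=\lim_n\tau^n(0)$.
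\end{proof}

We therefore have equivalence relations
\[
s\near t\ \Iffdef\ d(s,t)\le\eps,
\qquad\qquad
s\approx t\ \Iffdef\ d(s,t)=0.
\]
From now on, matching is understood to be under $d$. Taking $g=d$ in \eqref{eqn:tau} gives
\begin{align}
\text{$s$ and $t$ $\eps$-match}\ &\Longrightarrow\ s\sim_{\eps/2}t,\label{eqn:half}\\
\text{$s$ and $t$ $\eps$-match for all $\eps>0$}\ &\Longleftrightarrow\ s\approx t.\label{eqn:zero}
\end{align}

\section{Limits}
\label{sec:limits}

Forming a limit of sets from the limits of their elements is a familiar device. It underlies the nonstandard treatment of spaces of closed subsets by Narens \cite{Narens72} and Wattenberg \cite{Wattenberg77}, and it is a standard way to transfer compactness from a space to its closed subsets. In our situation there is no underlying space already known to be compact, since the points are themselves sets. We show that the argument can supply its own hypothesis, thanks to the factor $1/2$ in \eqref{eqn:half}.

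\subsection{Definition of \texorpdfstring{$L$}{L}}

Fix a nonprincipal ultrafilter on $\NN$ and call its members \emph{large}. Large sets are infinite, they are closed under supersets and finite intersections, and if a large set is split into two parts, then one part is large. A statement holds for \emph{almost all} $i$ if it holds on a large set of indices.

By a \emph{sequence} we mean any family $a=(a_i)$ of sets whose index set $\dom a$ is large. For sequences $a$ and $b$, write $b\prec a$ if $\dom b\subseteq\dom a$ and $b_i\in a_i$ for all $i\in\dom b$. For fixed $a$, these $b$ form a set. By (A), the equation
\begin{equation}
L(a)\ \eqdef\ \set{L(b)}{b\prec a}
\label{eqn:L}
\end{equation}
assigns a set $L(a)$ to every sequence $a$. In the language of model theory, $L(a)$ is the set pictured by the ultraproduct of the membership graphs of the $a_i$, but we need only \eqref{eqn:L}.

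\subsection{Convergence}

\begin{lem}
\label{lem:conv}
Let $\eps>0$. Every sequence $a$ satisfies $a_i\near L(a)$ for almost all $i$.
\end{lem}
\begin{proof}
The statement is true for $\eps=1$. It therefore suffices to assume it for $\eps$ and all sequences, and to prove it for $\eps/2$.

Suppose it fails for $\eps/2$ and some $a$. By \eqref{eqn:half}, for almost all $i$ the sets $a_i$ and $L(a)$ do not $\eps$-match. For each such $i$, choose a witness $b_i$: an element of one of these two sets that is $\near$-equivalent to no element of the other. After passing to a large subset of indices, we have a sequence $b$ whose terms are all chosen from the same side.

\emph{Case 1: each $b_i$ is chosen from $a_i$.} Then $b\prec a$. By the hypothesis for $b$, for almost all $i$,
\[
b_i\ \near\ L(b)\ \in\ L(a),
\]
contrary to the choice of $b_i$.

\emph{Case 2: each $b_i$ is chosen from $L(a)$.} By the hypothesis for $b$, we can fix an index $j$ with $b_j\near L(b)$. Since $b_j\in L(a)$, we have $b_j=L(c)$ for some $c\prec a$. By the hypothesis for $b$ and for $c$, for almost all $i$,
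\[
b_i\ \near\ L(b)\ \near\ b_j\ =\ L(c)\ \near\ c_i\ \in\ a_i.
\]
As $\near$ is transitive, this too contradicts the choice of $b_i$.
\end{proof}

\section{Singular Sets}
\label{sec:main}

\subsection{The Characterization}

One direction of the theorem is the Hennessy--Milner argument \cite{HM85}, in the form due to van Glabbeek \cite{vG87} in which only one side is finitely branching. For the other, we keep the idea from \cite{KR09} of adding or deleting a limit point.

\begin{thm}[Kozen and Ruozzi]
\label{thm:main}
For every set $s$, $s$ is singular if and only if $s\in\HF$.
\end{thm}
\begin{proof}
Call $p$ a \emph{limit point} of $s$ if for every $\eps>0$ there is $u\in s-\{p\}$ with $u\near p$. In that case $s\cup\{p\}\approx s-\{p\}$ by \eqref{eqn:zero}. These two sets are distinct and one of them is $s$, so $s$ is not singular.

Now let $s$ be singular, so that it has no limit point. It is finite: if $a_0,a_1,\ldots$ were distinct elements of $s$, then $L(a)$ would be a limit point by Lemma \ref{lem:conv}, since at most one $a_i$ equals $L(a)$. Each $u\in s$ is singular, since any $p\ne u$ with $p\approx u$ would be a limit point of $s$. Thus the singular sets form a class of finite sets closed under taking elements, and all of them lie in \HF.

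For the converse, by (B) it is enough to show that the relation
\[
s\in\HF\ \wedge\ s\approx t
\]
is a bisimulation. Suppose it holds of $s,t$. Elements of $s$ lie in \HF, so we need only find for each element of either set a $\approx$-equivalent element of the other.

Let $v\in t$. By \eqref{eqn:zero}, $\inf_{u\in s}d(u,v)=0$, and the infimum is attained because $s$ is finite.

Let $u\in s$, and take $\eps>0$ smaller than every nonzero distance between elements of $s$. By \eqref{eqn:zero}, $u\near v$ for some $v\in t$, and we have just seen that $v\approx u'$ for some $u'\in s$. Then $u\near u'$, so the choice of $\eps$ gives $u\approx u'\approx v$.
\end{proof}

\subsection{What Has Been Simplified?}

The existence of limit points is the real content of the theorem. Indeed, suppose $t\approx s$ and $t\ne s$. By \eqref{eqn:zero}, any element of $t-s$ is a limit point of $s$, and if $t\subseteq s$, then any element of $s-t$ is one. Hence every proof of Theorem \ref{thm:main} shows in effect that infinite sets have limit points.

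In \cite[\S6.4]{KR09}, this step uses three auxiliary hierarchies (finite levels, truncation maps, and depth-$n$ equivalences), two lemmas relating them to one another and to $d$, a representation lemma for coherent sequences of truncations, and an application of K\"onig's lemma. Here it consists of equation \eqref{eqn:L} and Lemma \ref{lem:conv}. We do not prove total boundedness and completeness separately, and we never use the fact that there are finitely many sets up to each depth. The one tool we add is an ultrafilter, whose existence is a standard consequence of the axiom of choice. There are also two smaller savings. One observation about limit points yields both finiteness and heredity, and one bisimulation replaces the two in \cite[\S6.5]{KR09}.

The other routes to limit points that we know also pass through finite levels or through a logic describing them. Abramsky \cite{Abramsky05} obtains the compact space of finitary sets as an inverse limit of finite spaces and as the Stone space of the free modal algebra. Ad\'amek, Milius, Moss, and Sousa \cite{AMMS11} represent this inverse limit by saturated trees. Alternatively, one can identify $\approx$ with modal equivalence by means of characteristic formulas of each depth, and then invoke logical compactness or \L o\'s's theorem; see \cite[Chp.~2]{BRV01}. Modal logic is also the setting of Baltag's theorems on characterizing sets \cite[Chp.~11]{BM96}. To our recollection these include the modal form of Theorem \ref{thm:main}, although we have not been able to check that text. We claim no novelty for the theorem or for ultraproducts of graphs. What we have not seen elsewhere is the proof of Lemma \ref{lem:conv}, in which the bound for $\eps$, applied to a sequence of elements of the limit itself, takes the place of the finite levels.

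\section{Conclusions and Future Work}
\label{sec:outro}

We have characterized the singular sets by defining limits coinductively and showing that a bound on their error improves itself. The argument refers only to the fixpoint equation for $d$ and to the membership relation.

The ultrametric inequality matters in Case 2 of Lemma \ref{lem:conv}, where the ordinary triangle inequality would give $3\eps$ in place of $\eps$. It would be interesting to find an equally direct argument for behavioral distances that are not ultrametric, such as those on probabilistic systems.

\end{document}
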